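# Discovery Time and Isoperimetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the time a random walk needs to visit $n$ distinct vertices in terms of the isoperimetric profile of the graph, with no assumption on the degrees. In particular, we prove the conjecture of Benjamini and Salez [5] that the expected range grows linearly on every vertex-nonamenable graph. Our results are the following.

- If every finite set $A$ has at least $h|A|$ outside neighbors, where $0<h\le 1$, then the expected number of vertices visited in $t$ steps is at least $h^2t/20$. The order $h^2$ is optimal. Almost surely the range is $\Omega(t/\log\log t)$, and this is optimal too.
- In vertex-isoperimetric dimension $d\ne2$, the walk finds $n$ vertices in expected time $O(n^{1+2/d})$. For $d=2$ the bound is $O(n^2\log\log n)$. Both bounds are tight. The case $d=1$ is the theorem of Barnes and Feige [3].
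- The analogue of the conjecture for edge boundaries is false. If at least $h|A|$ edges leave every finite set $A$, then the worst-case expected range is of order $t^{2/3}$.
- On finite vertex expanders, the worst-case expected time to find $n\le |V|/8$ vertices is $\Theta(n+n^3/|V|)$.

## 1 Introduction

**Motivation.** A *random walk* on a graph repeatedly moves to a uniformly chosen neighbor. Its *range* $R_t$ is the number of distinct vertices seen in the first $t$ steps, and its *discovery time* $T_n$ is the first step at which the range equals $n$. These quantities take the place of the cover time when the graph is infinite, or too large to be explored completely.

One expects a walk to find new vertices quickly if every set has many neighbors. For bounded degrees this is classical. For unbounded degrees there is a mismatch: the walk weights a vertex by its degree, whereas the range and the vertex expansion count it once. A graph can have positive vertex expansion and still contain arbitrarily large cliques that the walk is slow to leave. We ask how much such dense parts can delay the exploration.

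**Related Work.** The study of the range goes back to Dvoretzky and Erdős [8], who treated $\mathbb Z^d$. For arbitrary graphs, Barnes and Feige [3] proved Linial's conjecture that $\mathbf E[T_n]=O(n^3)$. Recently, Benjamini and Salez [5] estimated $\mathbf E[T_n]$ on infinite graphs through coarse geometric parameters, and built a multi-scale lollipop graph on which the order $n^3$ is attained at every dyadic scale. They gave a uniform transience condition that implies linear expected range, and conjectured that vertex-nonamenability suffices.

The usual isoperimetric theory of random walks compares the number of edges leaving a set with the sum of its degrees [7, 11]. If this ratio is bounded below, then return probabilities decay exponentially and the expected range is linear. For unbounded degrees, vertex expansion gives no lower bound on this ratio.

Vertex boundaries do control electrical quantities. Alon [1] related vertex expansion to the spectrum of the combinatorial Laplacian (see [2] for Dirichlet boundary conditions), and Chandra et al. [6] bounded the resistance of vertex expanders in terms of the minimum degree. Thomassen [13] derived transience from a vertex-isoperimetric inequality. Benjamini and Kozma [4] bounded effective resistances by applying such an inequality to the level sets of the voltage. Our Lemma 3.2 is based on their method.

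**Our Results.** Our main theorem (Theorem 3.1) concerns graphs in which every set of $k\le N$ vertices has at least $\varphi(k)$ outside neighbors, or at least $\varphi(k)^{4/3}$ outgoing edges. Under a mild regularity condition on $\varphi$, it gives for $N\ge4n$
$$
\mathbf E[T_n]=O\left(n^2\sum_{k=n}^{N}\frac1{\varphi(k)^2}+\frac{n^3}{N}\sum_{k=1}^{N}\frac1{\varphi(k)^2}\right).
$$
The choice $\varphi\equiv1$ recovers the bound of Barnes and Feige. Table 1 lists further consequences, each of which is matched by an example in Section 4.

The conjecture of Benjamini and Salez is Theorem 3.4. It follows in a few lines from the two lemmas behind the main theorem, which show that the walk escapes from every vertex with probability at least $h^2/20$, whatever its degree. The general bound needs more, since the graph may be recurrent or finite. There we kill the walk at a rate that is low enough for it to find $n$ vertices, but high enough to limit its returns.

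## 2 Notations, Definitions and Preliminaries

All graphs $G=(V,E)$ are undirected, simple, connected and locally finite. They may be finite or infinite.

**Random Walk.** Let $X_0,X_1,\dots$ be the simple random walk on $G$. A subscript in $\mathbf P_x$ or $\mathbf E_x$ gives the starting vertex. For $t\ge0$ and $n\le|V|$ put
$$
R_t:=|\{X_i:i\le t\}|,\qquad T_n:=\min\{t:R_t\ge n\},\qquad \mathsf D(n):=\sup_{x\in V}\mathbf E_x[T_n].
$$
Markov's inequality translates between these quantities:
$$
t\ge2\mathsf D(n)\ \Rightarrow\ \mathbf E_x[R_t]\ge n/2,\qquad\qquad \mathbf E_x[R_t]\le n/2\ \Rightarrow\ \mathbf E_x[T_n]\ge t/2. \tag{1}
$$

**Isoperimetry.** For finite $A\subseteq V$, let $\partial A$ be the set of vertices outside $A$ that have a neighbor in $A$. Let $\partial_EA$ be the set of edges with exactly one end in $A$. An infinite graph is *vertex-nonamenable* if $|\partial A|\ge h|A|$ for some $h>0$ and all finite $A$. (The corresponding inequality for inner vertex boundaries implies this one, as is seen by applying it to $A\cup\partial A$.) To treat vertex and edge boundaries together, we put
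$$
\beta(A):=\max\{|\partial A|,\ |\partial_EA|^{3/4}\}.
$$

A *profile* is a function $\varphi$ on the positive integers such that $\varphi(1)=1$, $\varphi(k)$ is non-decreasing and $\varphi(k)/k$ is non-increasing. In particular, $1\le\varphi(k)\le k$. Examples are $\varphi(k)=\max\{1,hk^\alpha\}$ with $0<h\le1$ and $0\le\alpha\le1$. We write
$$
\rho(a,b):=\sum_{k=a}^b\varphi(k)^{-2}.
$$
We say that $G$ *has profile $\varphi$ up to $N$* if $|V|>N$ and $\beta(A)\ge\varphi(|A|)$ whenever $1\le|A|\le N$.

**Killed Walk and Green Function.** Fix $\kappa>0$. Before each step, the *killed walk* dies with probability $\kappa/(\deg(x)+\kappa)$, where $x$ is its position. Otherwise it follows $X$. It is thus alive at times $0,\dots,\zeta$ for some $\zeta\le\infty$. Define
$$
g(x,y):=\frac{\mathbf E_x\big[\,|\{t\le\zeta:X_t=y\}|\,\big]}{\deg(y)+\kappa}.
$$
Then $\kappa g(x,y)$ is the probability that the walk from $x$ dies at $y$. This fact and conditioning on the first step give
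$$
\kappa\sum_{y}g(x,y)\le1,\qquad\quad \kappa g(x,y)+\sum_{u\sim x}\big(g(x,y)-g(u,y)\big)=\mathbf 1_{\{x=y\}}. \tag{2}
$$
The kernel $g$ is symmetric and positive semidefinite. Indeed, let $L$ be the combinatorial Laplacian. If the walk is also killed on leaving a finite set $W$, then its kernel is the inverse of the positive definite matrix $(L+\kappa I)_{W\times W}$, and these kernels increase to $g$ as $W\uparrow V$.

For finite $S\subseteq V$ and $v\in V$ we write
$$
\Gamma(S):=\sum_{x,y\in S}g(x,y),\qquad z(v):=(\deg(v)+\kappa)\,g(v,v).
$$
So $z(v)$ is the expected number of visits to $v$ by the killed walk started at $v$.

**Conductance.** Let $\tau_B$ and $\tau_B^+$ be the first time $t\ge0$, respectively $t\ge1$, with $X_t\in B$. For a finite set $K$ disjoint from $B$, put
$$
\mathsf C(K,B):=\sum_{y\in K}\deg(y)\,\mathbf P_y[\tau_B<\tau_K^+].
$$
If $B$ is finite too, reversing paths shows that $\mathsf C(K,B)=\mathsf C(B,K)$. Our lower bounds use the Nash-Williams inequality.

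**Proposition 2.1** ([12], [10, Chapter 2]). *Suppose that only finitely many vertices can be reached from $K$ without entering $B$. Let $\Pi_1,\dots,\Pi_r$ be disjoint sets of edges, each of which meets every path from $K$ to $B$. Then $\mathsf C(K,B)\le\big(\sum_i|\Pi_i|^{-1}\big)^{-1}$.*

## 3 Upper Bound on $\mathsf D(n)$ and Applications

### 3.1 Upper Bound on $\mathsf D(n)$

**Theorem 3.1.** *Let $N\ge4n$, and let $G$ have profile $\varphi$ up to $N$. Put*
$$
\Psi:=n^2\rho(n,N)+\frac{n^3}{N}\,\rho(1,N).
$$
*Then $\mathbf P_x[T_n>1000\,m\Psi]\le(3/4)^m$ for every $x\in V$ and every integer $m\ge1$. In particular, $\mathsf D(n)\le4000\,\Psi$.*

*Proof.* The proof has three steps. First we use the profile to bound $\Gamma(S)$ for all sets $S$. Next we bound the number of visits to a vertex in terms of $\Gamma$ of its neighborhood. Finally we choose $\kappa$ so that the killed walk reaches $n$ vertices with probability at least $1/2$, and add up the visits to these vertices.

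**Lemma 3.2.** *Let $G$ have profile $\varphi$ up to $N$. For every $\kappa>0$ and every set $S$ of $s\ge1$ vertices,*
$$
\Gamma(S)\le9\sum_{k=1}^{2N}\frac{\min\{k,s\}^2}{\varphi(k)^2}+\frac{s^2}{\kappa N}.
$$

*Proof.* Let $f(x):=\sum_{y\in S}g(x,y)$. This function is positive, and $\sum_xf(x)\le s/\kappa$ by (2) and symmetry. Hence we can name the vertices $1,2,\dots$ so that $f(1)\ge f(2)\ge\cdots$, and then $f(N)\le s/(\kappa N)$. With $\delta_j:=f(j)-f(j+1)\ge0$ we get
$$
\Gamma(S)\le\sum_{i=1}^sf(i)\le\sum_{j<N}\min\{j,s\}\,\delta_j+\frac{s^2}{\kappa N}. \tag{3}
$$

Let $A_k:=\{1,\dots,k\}$, and write edges as $pq$ with $p<q$. Summing the identity in (2) over $x\in A_k$ and $y\in S$ yields
$$
\sum_{pq\in E:\ p\le k<q}\big(f(p)-f(q)\big)\le\min\{k,s\}.
$$
For $k\ge|V|$ this holds trivially. Multiply by $c_k:=\min\{k,s\}/\varphi(k)^2$, sum over $k\le2N$, and substitute $f(p)-f(q)=\sum_{p\le j<q}\delta_j$. All terms are non-negative, so we may discard those with $j\ge N$. This gives
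$$
\sum_{j<N}\delta_j\sum_{pq\in\partial_EA_j}\ \sum_{\substack{p\le k<q\\ k\le2N}}c_k\ \le\ \sum_{k=1}^{2N}\frac{\min\{k,s\}^2}{\varphi(k)^2}. \tag{4}
$$

Fix $j<N$. Since $\varphi$ is a profile, we have $c_k\ge c_j/2$ for $j/2\le k\le j$, and $c_k\ge\frac49c_j$ for $j\le k\le 3j/2$. For $pq\in\partial_EA_j$, the interval $[p,q-1]$ contains $j$. It therefore contains at least $\frac12\min\{q-p,j\}$ integers of $[j/2,3j/2]$. So the coefficient of $\delta_j$ in (4) is at least $\frac29c_j\Lambda_j$, where
$$
\Lambda_j:=\sum_{pq\in\partial_EA_j}\min\{q-p,\,j\}.
$$
We claim that $\Lambda_j\ge\varphi(j)^2/2$. Call $q-p$ the length of the edge $pq$. As $\beta(A_j)\ge\varphi(j)$, one of two cases occurs.

*Case 1: $|\partial A_j|\ge\varphi(j)$.* The $i$-th smallest vertex of $\partial A_j$ is joined to $A_j$ by an edge of length at least $i$. Since $\lceil\varphi(j)\rceil\le j$, we obtain $\Lambda_j\ge1+2+\dots+\lceil\varphi(j)\rceil\ge\varphi(j)^2/2$.

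*Case 2: $|\partial_EA_j|\ge a^2$, where $a:=\varphi(j)^{2/3}\le j$.* As $G$ is simple, $\partial_EA_j$ has at most $i$ edges of length $i$. So for real $y\ge0$ it has at most $y^2$ edges of length at most $y$. Hence
$$
\Lambda_j=\int_0^j|\{pq\in\partial_EA_j:q-p>y\}|\,dy\ \ge\int_0^a(a^2-y^2)\,dy=\tfrac23\varphi(j)^2.
$$

This proves the claim. The coefficient of $\delta_j$ in (4) is thus at least $\min\{j,s\}/9$, and the lemma follows from (3). ∎

**Lemma 3.3.** *For every $\kappa>0$ and every vertex $v$ with neighborhood $S$, we have $z(v)\le2+\Gamma(S)/|S|$.*

*Proof.* By (2) with $x=y=v$, we have $z(v)-1=\sum_{u\in S}g(u,v)$. The Cauchy–Schwarz inequality for the kernel $g$ gives
$$
(z(v)-1)^2\le g(v,v)\,\Gamma(S)\le z(v)\,\frac{\Gamma(S)}{|S|}.
$$
The left side is at least $z(v)(z(v)-2)$, and we divide by $z(v)$. ∎

We return to the proof of Theorem 3.1. Put
$$
\rho_0:=\rho(1,2N),\qquad\rho_1:=\rho(n,2N),\qquad\kappa:=\frac1{36\,n\rho_0}.
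$$
Let $v_k:=X_{T_k}$ be the $k$-th vertex discovered. Before time $T_n$, the walk stays in $\{v_1,\dots,v_{n-1}\}$.

*Survival.* Lemma 3.2 with $s=1$ gives $\kappa g(v,v)\le\frac1{4n}+\frac1N\le\frac1{2n}$ for every $v$. By the strong Markov property at $T_k$, the killed walk dies at $v_k$ with probability at most $1/(2n)$. Therefore
$$
\mathbf P_x[\zeta<T_n]\le1/2. \tag{5}
$$

*Vertices of degree at most $2n$.* From $\rho_1\ge\rho(n,2n)\ge n/(4\varphi(n)^2)$ we get
$$
1\le n^2/\varphi(n)^2\le4n\rho_1. \tag{6}
$$
We also note that
$$
\sum_{k\ge1}\frac{\min\{k,s\}^2}{k^2}\le2s. \tag{7}
$$
Let $s\le2n$. Using $\varphi(k)\ge k\varphi(n)/n$ for $k\le n$, and then (7) and (6), we obtain
$$
\frac1s\sum_{k=1}^{2N}\frac{\min\{k,s\}^2}{\varphi(k)^2}\le\frac{2n^2}{\varphi(n)^2}+s\rho_1\le10\,n\rho_1.
$$
By the two lemmas and (6), every vertex $v$ of degree at most $2n$ satisfies
$$
z(v)\le2+90\,n\rho_1+\frac{2n}{\kappa N}\le98\,n\rho_1+\frac{72\,n^2\rho_0}{N}. \tag{8}
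$$

*Vertices of degree above $2n$.* These are handled by a standard observation. If $t<T_n$ and $\deg(X_t)>2n$, then $X_{t+1}$ is new with conditional probability at least $1/2$. Fewer than $n$ of the first $T_n$ steps lead to a new vertex. So the expected number of such times $t$ is at most $2n$.

Now let $M$ be the number of times $t<T_n$ with $t\le\zeta$. We apply (8) and the strong Markov property at each $T_k$, $k<n$, for which $T_k\le\zeta$ and $\deg(v_k)\le2n$. Together with $2n\le8n^2\rho_1$, this gives
$$
\mathbf E_x[M]\le106\,n^2\rho_1+72\,n^3\rho_0/N.
$$
As $\varphi$ is non-decreasing and $N\ge4n$, we have $\rho_0\le2\rho(1,N)$ and $\rho_1\le\frac73\rho(n,N)$. Hence $\mathbf E_x[M]\le250\,\Psi$.

On the event $\zeta\ge T_n$ we have $M=T_n$. So (5) and Markov's inequality show that, for every $x$,
$$
\mathbf P_x[T_n>1000\,\Psi]\le\tfrac12+\tfrac14.
$$
If $T_n>1000\,m\Psi$, then each of $m$ consecutive blocks of $\lfloor1000\,\Psi\rfloor$ steps visits fewer than $n$ vertices. By the Markov property, this has probability at most $(3/4)^m$. Summing the tail gives the bound on $\mathsf D(n)$. ∎

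### 3.2 Applications

We begin with the conjecture of Benjamini and Salez, which is part (ii) of the next theorem.

**Theorem 3.4.** *Let $G$ be infinite, let $0<h\le1$, and suppose that $|\partial A|\ge h|A|$ for all finite $A$. Then the following hold for every starting vertex $x$.*

*(i) The walk never returns to $x$ with probability at least $h^2/20$.*

*(ii) For all integers $t\ge0$ and $n\ge1$, we have $\mathbf E_x[R_t]\ge h^2(t+1)/20$ and $\mathbf E_x[T_n]\le20\,n/h^2$.*

*(iii) There is an absolute constant $c>0$ such that, almost surely,*
$$
\limsup_{t\to\infty}\frac{R_t}{t}\ge\frac{h^2}{20}\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{R_t\log\log t}{t}\ge ch^2.
$$

*Proof.* The graph has profile $\max\{1,hk\}$ up to every $N$. Letting $N\to\infty$ in Lemma 3.2 and using (7), we get $\Gamma(S)\le18|S|/h^2$ for every $\kappa>0$. By Lemma 3.3, $z(v)\le20/h^2$. Now let $\kappa\downarrow0$. By monotone convergence, the walk $X$ started at any vertex $v$ visits $v$ at most $20/h^2$ times in expectation. This expectation is the reciprocal of the probability of no return, which proves (i).

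The range $R_t$ is at least the number of times $i\le t$ after which $X_i$ is never visited again. The time $T_n$ is at most the total number of visits to the first $n-1$ vertices discovered. Taking expectations proves (ii).

For (iii), let $Y:=\liminf_nT_n/n$. By (ii) and the Markov property, $\mathbf E_x[T_n\mid X_0,\dots,X_m]\le m+20n/h^2$. Fatou's lemma gives $\mathbf E_x[Y\mid X_0,\dots,X_m]\le20/h^2$ for every $m$. By martingale convergence, $Y\le20/h^2$ almost surely. Since $R_{T_n}=n$, the first claim follows.

Next, (ii) and Markov's inequality, applied to $m$ consecutive blocks of steps, give $\mathbf P_x[T_n>40mn/h^2]\le2^{-m}$. Take $n=2^i$ and $m=\lceil2\log_2i\rceil$. By the Borel–Cantelli lemma and monotonicity, almost surely $T_n\le Ch^{-2}n\log\log n$ for all large $n$, where $C$ is absolute. The second claim follows because $t<T_{R_t+1}$ and $R_t\le t+1$. ∎

**Remark 3.5.** In this proof, the estimate $\Gamma(S)=O(|S|/h^2)$ could also be taken from the Dirichlet version of Alon's inequality [1, 2]. The remaining applications use Lemma 3.2 for other profiles or for finite $N$.

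**Corollary 3.6.** *Let $G$ be infinite, and let $\beta(A)\ge h|A|^\alpha$ for all finite non-empty $A$, where $0<h\le1$ and $0\le\alpha\le1$. Then, with constants depending only on $h$ and $\alpha$,*
$$
\mathsf D(n)=\begin{cases}O(n^{3-2\alpha})&\text{if }\alpha\ne1/2,\\ O(n^2\log\log n)&\text{if }\alpha=1/2,\end{cases}
\qquad
\mathbf E_x[R_t]=\begin{cases}\Omega(t^{1/(3-2\alpha)})&\text{if }\alpha\ne1/2,\\ \Omega\big(\sqrt{t/\log\log t}\,\big)&\text{if }\alpha=1/2.\end{cases}
$$

*Proof.* Apply Theorem 3.1 with $\varphi(k)=\max\{1,hk^\alpha\}$.

- If $\alpha<1/2$, take $N=4n$. Then $\rho(1,N)=O(n^{1-2\alpha})$.
- If $\alpha>1/2$, let $N\to\infty$. The second term of $\Psi$ tends to zero, and $\rho(n,\infty)=O(n^{1-2\alpha})$.
- If $\alpha=1/2$, take $N=4n\lceil\log n\rceil$. Then $\rho(n,N)=O(\log\log n)$ and $\rho(1,N)=O(\log n)$.

The bounds on the range follow from (1). ∎

A graph has *vertex-isoperimetric dimension* at least $d\ge 1$ if $|\partial A|=\Omega(|A|^{1-1/d})$. This is the case $\alpha=1-1/d$, so for $d\ne2$ the expected range is $\Omega(t^{d/(d+2)})$. The condition $|\partial_EA|=\Omega(|A|)$ gives $\alpha=3/4$, and hence expected range $\Omega(t^{2/3})$.

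**Corollary 3.7.** *Let $G$ be finite, let $0<h\le1$, and suppose that $|\partial A|\ge h|A|$ whenever $|A|\le|V|/2$. Then for $n\le|V|/8$,*
$$
\mathsf D(n)=O\left(\frac n{h^2}+\frac{n^3}{h|V|}\right).
$$

*Proof.* Apply Theorem 3.1 with $\varphi(k)=\max\{1,hk\}$ and $N=\lfloor|V|/2\rfloor$. Here $\rho(n,N)\le2/(h^2n)$ and $\rho(1,N)\le2/h$. ∎

| Assumption | Worst-case order of $\mathsf D(n)$ | Upper bound | Example |
|---|---|---|---|
| none | $n^3$ | [3] | [5] |
| $\lvert\partial A\rvert=\Omega(\lvert A\rvert^{1-1/d})$, $d\ne2$ | $n^{1+2/d}$ | Cor. 3.6 | Thm. 4.2 |
| $\lvert\partial A\rvert=\Omega(\lvert A\rvert^{1/2})$ | $n^2\log\log n$ | Cor. 3.6 | Thm. 4.5 |
| $\lvert\partial_EA\rvert=\Omega(\lvert A\rvert)$ | $n^{3/2}$ | Cor. 3.6 | Thm. 4.4 |
| $\lvert\partial A\rvert\ge h\lvert A\rvert$, $1/n\le h\le1/4$ | $n/h^2$ | Thm. 3.4 | Thm. 4.2 |
| finite vertex expander, $n\le\lvert V\rvert/8$ | $n+n^3/\lvert V\rvert$ | Cor. 3.7 | Prop. 4.6 |

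*Table 1: Discovery times under isoperimetric assumptions, for graphs with arbitrary degrees.*

## 4 Lower Bounds on $\mathsf D(n)$

All our examples delay the walk in a clique. The next lemma measures the delay.

**Lemma 4.1.** *Let $K$ be a clique with $m\ge2$ vertices, and let $x\in K$. For all $i\ge1$, $y\in V$, $B\subseteq V\setminus K$ and $t\ge0$,*
$$
\mathbf P_x[X_1\in K,\ X_i=y]\le\frac{\deg(y)}{(m-1)^2}\qquad\text{and}\qquad\mathbf P_x[X_1\in K,\ \tau_B\le t]\le\frac{t\cdot\mathsf C(K,B)}{(m-1)^2}.
$$

*Proof.* The first bound holds for $i=1$ because all degrees in $K$ are at least $m-1$. It persists for larger $i$ because the measure $\deg$ is invariant for the walk.

For the second bound, decompose according to the last time $i<\tau_B$ at which the walk is in $K$, and its position $y$ at that time. On the event in question we have $1\le i\le t$. By the first bound and the Markov property, the pair $(i,y)$ contributes at most $\deg(y)\,\mathbf P_y[\tau_B<\tau_K^+]/(m-1)^2$. ∎

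### 4.1 Chains of Cliques

We use variants of the multi-scale lollipop graph of [5], in which the connections between the cliques are thickened. Each graph is a sequence of disjoint cliques, called *layers*, and all other edges join consecutive layers. The layers are grouped into *stages* $j=0,1,\dots$. Stage $j$ consists of a layer $K_j$ followed by some *connecting layers*. The walk starts at the only vertex $o$ of $K_0$.

Put $p_j(t):=\max_{x\in K_j}\mathbf P_x[\tau_{K_{j+1}}\le t]$. The walk reaches $K_1,K_2,\dots$ in this order, so the strong Markov property gives
$$
\mathbf P_o[\tau_{K_{i+r}}\le t]\le p_i(t)\cdots p_{i+r-1}(t). \tag{9}
$$

**Theorem 4.2.** *For every profile $\varphi$ there is an infinite graph with $|\partial A|\ge\varphi(|A|)/4$ for all finite non-empty $A$, such that for all $n\ge2$,*
$$
\mathbf E_o[R_t]=O(n)\ \text{ for }t\le\frac{n^3}{\varphi(n)^2},\qquad\text{and}\qquad\mathbf E_o[T_n]=\Omega\left(\frac{n^3}{\varphi(n)^2}\right).
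$$
*The implied constants are absolute.*

*Proof.* Let $|K_j|=2^j$. Stage $j$ has $\ell_j$ connecting layers of size $w_j$, where $w_j:=\lceil\varphi(2^j)\rceil\le2^j$ and $\ell_j:=\lfloor2^j/w_j\rfloor$. Number the vertices of each layer $1,2,\dots$, and join vertices of consecutive layers that have the same number. Stage $j$ has at most $2^{j+1}$ vertices, and stages $0,\dots,j$ together have fewer than $2^{j+2}$.

Let $A$ be finite and non-empty. Let $j$ be the last stage that meets $A$, and pick a layer of this stage that meets $A$. The numbers $1,\dots,w_j$ define disjoint infinite paths starting in that layer. Each of them starts in $A\cup\partial A$ and is not contained in $A$, so it meets $\partial A$. Hence $|\partial A|\ge\varphi(2^j)\ge\varphi(|A|)/4$.

The cliques $K_j$ and $K_{j+1}$ are separated by $\ell_j+1$ disjoint cutsets of $w_j$ edges each. By Proposition 2.1,
$$
\mathsf C(K_j,K_{j+1})\le w_j^2/2^j\le4\varphi(2^j)^2/2^j.
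$$
Write $F(k):=k^3/\varphi(k)^2$. A vertex of $K_j$ has at most two neighbors outside $K_j$, so Lemma 4.1 gives, for $j\ge1$,
$$
p_j(t)\le2^{1-j}+16\,t/F(2^j).
$$

Let $n\ge1$ and $t\le F(n)$, and let $i$ be minimal with $2^i\ge128n$. Since $F(k)/k$ is non-decreasing, $p_j(t)\le1/4$ for all $j\ge i$. By (9),
$$
\mathbf E_o[R_t]\le2^{i+2}+\sum_{r\ge1}2^{i+r+1}4^{-r}=6\cdot2^i\le1536\,n.
$$
For $n\ge3072$, apply this to $n':=\lfloor n/3072\rfloor$. Then (1) gives $\mathbf E_o[T_n]\ge F(n')/2\ge(n'/n)^3F(n)/2$. For $2\le n<3072$ it suffices that $T_n\ge1$. ∎

For $\varphi(k)=\max\{1,hk\}$, this graph has vertex expansion at least $h/4$, and $\mathbf E_o[R_t]=O(h^2t)$ for $t\ge h^{-3}$. So the order $h^2$ in Theorem 3.4 is optimal. The same construction shows that the factor $\log\log t$ in part (iii) is needed.

**Proposition 4.3.** *There is a vertex-nonamenable graph on which $\liminf_t R_t\log\log t/t<\infty$ almost surely. In particular, $\liminf_tR_t/t=0$ almost surely.*

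*Proof.* Take the graph above with $\varphi(k)=k$. For $j\ge2$ put $s_j:=\lfloor\frac12(2^j-1)\ln j\rfloor$. Let $\mathcal A_j$ be the event that the walk stays in $K_j$ during the $s_j$ steps after $\tau_{K_j}$. This event is determined by time $\tau_{K_{j+1}}$. Given the walk up to $\tau_{K_j}$, its probability is at least
$$
\left(1+\frac2{2^j-1}\right)^{-s_j}\ge\frac1j.
$$
By the conditional Borel–Cantelli lemma, almost surely infinitely many $\mathcal A_j$ occur. On $\mathcal A_j$ we have $R_{s_j}<2^{j+2}=O(s_j/\log\log s_j)$. ∎

Next we show that edge expansion does not force a linear range.

**Theorem 4.4.** *There is an infinite graph with $|\partial_EA|\ge\frac38|A|$ for all finite $A$, such that $\mathbf E_o[R_t]=O(t^{2/3})$ and $\mathbf E_o[T_n]=\Omega(n^{3/2})$.*

*Proof.* Let $|K_j|=4^j$, let stage $j$ have $2^j$ connecting layers of size $2^j$, and join consecutive layers by all possible edges. Stages $0,\dots,j$ contain at most $\frac83\cdot4^j$ vertices.

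List the layers as $L_1,L_2,\dots$. Send $|L_1|+\dots+|L_i|$ units of flow from $L_i$ to $L_{i+1}$, spread evenly over the edges between them. Then every vertex has net outflow $1$. If $L_i$ lies in stage $j$, at least $4^j$ edges join it to $L_{i+1}$, so no edge carries more than $8/3$. Hence $|A|\le\frac83|\partial_EA|$.

Let $j\ge1$. Between the connecting layers of stage $j$ lie $2^j-1$ disjoint cutsets of $4^j$ edges each, so $\mathsf C(K_j,K_{j+1})\le2^{j+1}$. A vertex of $K_j$ has degree at least $4^j$, and at most $2^{j+1}$ of its neighbors lie outside $K_j$. By Lemma 4.1,
$$
p_j(t)\le2^{1-j}+4t/8^j.
$$
Given $t\ge1$, let $i\ge5$ be minimal with $8^i\ge64t$. Then $p_j(t)\le1/8$ for $j\ge i$, and (9) gives
$$
\mathbf E_o[R_t]\le\tfrac83\cdot4^i+\sum_{r\ge1}2\cdot4^{i+r}8^{-r}=O(4^i)=O(t^{2/3}).
$$
The bound on $\mathbf E_o[T_n]$ follows from (1). ∎

### 4.2 Cliques in the Plane and in Expanders

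In dimension two, Theorem 4.2 only gives $\Omega(n^2)$. To gain the factor $\log\log n$ we surround a clique by the square lattice, where an excursion from the clique misses most of the vertices in the region it crosses.

**Theorem 4.5.** *There is an infinite graph with $|\partial A|\ge|A|^{1/2}$ for all finite $A$, and a vertex $o$, such that $\mathbf E_o[T_n]=\Omega(n^2\log\log n)$ along an infinite sequence of $n$.*

*Proof.* Let $Q_r:=[-r,r]^2\cap\mathbb Z^2$ and $r_i:=2^{2^i}$. Start with the square lattice, and for each $i\ge1$ add edges to turn $Q_{2r_i}\setminus Q_{r_i}$ into a clique. A finite set $A$ meets at least $|A|^{1/2}$ rows or at least $|A|^{1/2}$ columns, and each of these contains a vertex of $\partial A$. Let $o$ be the origin.

Fix a large $i$, and put
$$
r:=r_i,\qquad K:=Q_{2r}\setminus Q_r,\qquad a:=\lfloor(\log r)^{1/4}\rfloor,\qquad B:=\mathbb Z^2\setminus Q_{ar}.
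$$
Then $|K|\ge12r^2$, and the next clique lies outside $Q_{r^2}$. For $2r\le s\le ar$, the sets $\partial_EQ_s$ are disjoint and consist of $4(2s+1)$ lattice edges. By Proposition 2.1,
$$
\mathsf C(K,B)=O(1/\log\log r).
$$
For $u\in Q_{ar}\setminus Q_{3r}$, the box $u+Q_r$ meets none of the added cliques. The cutsets $\partial_E(u+Q_s)$ with $0\le s\le r$ give
$$
\mathsf C(K,\{u\})=\mathsf C(\{u\},K)\le\mathsf C\big(\{u\},\mathbb Z^2\setminus(u+Q_r)\big)=O(1/\log r).
$$

Let $t:=\varepsilon r^4\log\log r$ for a small constant $\varepsilon>0$, and start the walk at any $x\in K$. Then $\mathbf P_x[X_1\notin K]=O(r^{-2})$. By Lemma 4.1, $\mathbf P_x[X_1\in K,\ \tau_B\le t]=O(\varepsilon)$. Let $Z$ be the number of vertices of $Q_{ar}\setminus Q_{3r}$ visited by time $t$. Applying Lemma 4.1 to each of these vertices gives
$$
\mathbf E_x\big[Z\cdot\mathbf 1_{\{X_1\in K\}}\big]=O\left(a^2r^2\,\frac{\log\log r}{\log r}\right)=o(r^2).
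$$
So for small $\varepsilon$ and large $i$, with probability at least $1/2$ the walk visits at most $r^2$ vertices outside $Q_{3r}$ by time $t$.

The walk from $o$ stays in $Q_r$ until it enters $K$. Put $n:=40r^2$, which exceeds $|Q_{3r}|+r^2$ for large $r$. The strong Markov property at $\tau_K$ gives $\mathbf P_o[T_n>t]\ge1/2$, and $t=\Omega(n^2\log\log n)$. ∎

**Proposition 4.6.** *There is a constant $h_0>0$ with the following property. For all sufficiently large even $m$ and all $26\le n\le m$, some graph on $m$ vertices satisfies $|\partial A|\ge h_0|A|$ whenever $|A|\le m/2$, and has $\mathsf D(n)=\Omega(n+n^3/m)$.*

*Proof.* For some $h_0>0$ and all large even $m$, there is a 3-regular graph on $m$ vertices with this expansion property (see [9]). Add edges to turn a set $K$ of $\lfloor n/2\rfloor$ vertices into a clique. This preserves the expansion.

For $x\in K$ we have $\mathbf P_x[X_1\notin K]\le1/4$. Let $Z$ be the number of times $i\le t$ with $X_i\notin K$. The first bound of Lemma 4.1 gives
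$$
\mathbf E_x\big[Z\cdot\mathbf 1_{\{X_1\in K\}}\big]\le\frac{3mt}{(|K|-1)^2}.
$$
This is at most $n/8$ for $t=cn^3/m$ with a small constant $c>0$. So with probability at least $1/2$ we have $Z<n/2$, and then $T_n>t$. Finally, $T_n\ge n-1$ always holds. ∎

### 4.3 Discussion

Both terms in Theorem 3.1 are needed. The first is the time a clique of about $n$ vertices holds the walk before it reaches a region of $N$ vertices, and it is attained by chains of cliques. The second reflects that such a clique can take up most of the steps while the walk moves within that region, and it is attained in Proposition 4.6. In dimension two the terms compete, and balancing them produces the factor $\log\log n$.

We do not claim that Theorem 3.1 is tight for every profile. Also, Theorem 4.5 concerns the discovery time only. Since rare long excursions can dominate $\mathbf E[R_t]$, it does not show that the bound $\Omega(\sqrt{t/\log\log t}\,)$ on the expected range is optimal.

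## 5 Conclusion

We proved an isoperimetric bound on the discovery time that holds for arbitrary degrees. It determines the worst-case order in every vertex-isoperimetric dimension, under edge expansion, and on finite vertex expanders. At one end of this scale lies the cubic bound of Barnes and Feige. At the other lies the linear expected range conjectured by Benjamini and Salez, which holds with the optimal dependence on the expansion. The worst-case order of the expected range in dimension two remains open.
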